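\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{mrule}{Rule}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\polyn}{n^{\Oh(1)}}
\newcommand{\Imp}{\operatorname{Imp}}
\newcommand{\DLCHS}{\textsc{Directed Long Cycle Hitting Set}}

\title{Hitting Long Directed Cycles:\\ A Short Proof of Fixed-Parameter Tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\DLCHS{} asks for at most $k$ vertices, or arcs, that meet every cycle of length more than $\ell$ in a digraph.
G\"oke, Marx and Mnich [ICALP 2020] proved that it is fixed-parameter tractable in $k$ and $\ell$.
We give a short proof, which also lowers the run time to $2^{\Oh(\ell+k^2)}\cdot\polyn$.
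The algorithm consists of iterative compression and a single branching step.
It relies on two known results: the enumeration of important separators and the detection of one long cycle.
\end{abstract}

\section{Introduction}
A feedback vertex set of a graph is a vertex set that meets all its cycles.
Finding one of size at most $k$ is fixed-parameter tractable, that is, possible in time $f(k)\cdot\polyn$ on $n$-vertex graphs.
This is classical for undirected graphs.
Chen et al.~\cite{CLLOR} proved it for digraphs, and Bonsma and Lokshtanov~\cite{BL} for mixed graphs.
The directed problem is the case $\ell=1$ of the problem below, and the other two reduce to the case $\ell=2$.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\DLCHS{}\hfill\textit{Parameter:} $k+\ell$.\\
\textit{Input:} A digraph $G$, possibly with parallel arcs, and $k,\ell\in\mathbb N$.\\
\textit{Task:} Find at most $k$ vertices that meet all cycles of length more than $\ell$, if possible.
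\end{minipage}}
\end{center}

The main theorem of G\"oke, Marx and Mnich~\cite{GMM} states that this problem can be solved in time $2^{\Oh(\ell k^3\log k+k^5\log k\log\ell)}\cdot\polyn$.
(Their conference version has an additional term $\ell^6$ in the exponent.)

\subsection{Our contributions}
We give a short proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
\DLCHS{} can be solved deterministically in time $2^{\Oh(\ell+k^2)}\cdot\polyn$.
The same holds if arcs are deleted instead of vertices.
\end{theorem}

The proof in~\cite{GMM} passes through three intermediate problems.
It constructs representative sets of paths, contracts closed walks and removes cycles of medium length.
It then uses shadow covering, torsos, critical vertices, clusters and an algorithm for \textsc{Directed Multiway Cut}.
We need none of these steps.
We quote only the bound on important separators and the case $k=0$ of the problem, both of which the original proof needs as well.
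Everything else is proved here.

\subsection{Our methodology}
By iterative compression, we know a set $T$ of at most $k+1$ vertices that meets all long cycles.
We mark $2^{\Oh(k)}\ell^{\Oh(1)}$ vertices and branch on them.
To see that this is correct, we take a minimum solution $S$ without marked vertices, and a vertex $t\in T$ that comes last in a topological order of the strong components of $G-S$.
\begin{itemize}
\item A \textbf{bad arc} is an arc on no short cycle.
If $t$ reaches one in $G-S$, then it reaches one from a short list.
The head of that arc is cut off from $T$, so part of $S$ can be exchanged for an important separator.
This observation replaces shadow covering.
\item Otherwise we follow a \textbf{private cycle} of $t$, that is, a long cycle with no other vertex of $T$.
It passes through each strong component of $G-T$ at most once.
In one of the first few components, $S$ must separate the two ends of the passage.
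\item We give that component a \textbf{layering} from one end to the other.
Only few of the layers reached by $t$ can have an arc leaving the component.
Hence $S$ cuts one of the first few \textbf{corridors}, which are runs of layers without such arcs.
\item Inside a corridor, $S$ can be exchanged either for an important separator or for a smallest cut of both directions.
We mark both.
\end{itemize}

\subsection{Related work}
The closest work is~\cite{GMM}, whose result also appears in G\"oke's thesis~\cite{Goke}; we know of no other proof.
From~\cite{GMM} we keep the attention to arcs on no short cycle, the portals with their short cycles, and Lemmas~\ref{lem:witness} and~\ref{lem:ratio}, which we prove again.
Our restriction to the first few corridors resembles their restriction to the first few outlets of a path.

Iterative compression is due to Reed, Smith and Vetta~\cite{RSV}, and important separators are due to Marx~\cite{Marx}.
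Pushing a solution away from a last vertex is the method of~\cite{CLLOR,CCHM}.
Pushing it away from a vertex that is cut off from $T$ is the starting point of shadow covering~\cite{MR,CHM}.
Lemma~\ref{lem:witness} is a form of the anti-isolation lemma (see~\cite{PW}), and close relatives appear in work on fault-tolerant reachability~\cite{BCR,LMSZ}.
Our layering is built from a shortest path in the intersection graph of cycles, a graph also used by Buci\'c et al.~\cite{BHMSY}.
Layerings of undirected graphs without long induced cycles were studied by Chepoi and Dragan~\cite{CD}.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:notation} fixes notation and Section~\ref{sec:tools} states the tools.
The algorithm is in Section~\ref{sec:algorithm}, and the tools are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:arcs} treats arc deletion, and Section~\ref{sec:discussion} has closing remarks.

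\section{Notions and Notations}\label{sec:notation}
Digraphs are finite and loopless, and $\polyn$ denotes a polynomial in the input size.
Walks, paths and cycles are directed, and paths and cycles do not repeat vertices.
The length $|P|$ of a walk $P$ is its number of arcs; a path may have length $0$.
An \emph{$A\to Y$-path} starts in $A$ and ends in $Y$.
A set \emph{meets} a path if it contains one of its vertices, possibly an end.
We write $R_G(A)$ for the set of vertices reachable from $A$ in $G$.
A vertex set is \emph{strong} if it induces a strongly connected subgraph.

A cycle is \emph{short} if its length is at most $\ell$, and \emph{long} otherwise.
For the sake of Section~\ref{sec:arcs}, we let the input specify which vertices are \emph{deletable}.
A \emph{solution} is a set of deletable vertices that meets all long cycles.

We assume $k,\ell\ge1$, since $k=0$ is Proposition~\ref{prop:cycle} below and $\ell=0$ is equivalent to $\ell=1$.
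Note that $\ell^{\Oh(k)}\le 2^{\Oh(\ell+k^2)}$, because $k\log\ell\le k^2+\log^2\ell$.

\section{Technical Tools}\label{sec:tools}
The two propositions of this section are the results we quote.
The five lemmas are proved in Section~\ref{sec:proofs}.

\subsection{Important Separators and Consequences}
Let $A,Y\subseteq V(G)$ be disjoint and non-empty.
An \emph{$A\to Y$-separator} is a set $X$ of deletable vertices outside $A\cup Y$ that meets all $A\to Y$-paths.
It is \emph{important} if it is inclusion-wise minimal and no $A\to Y$-separator $X'$ satisfies $|X'|\le|X|$ and $R_{G-X}(A)\subsetneq R_{G-X'}(A)$.

\begin{proposition}[\cite{CHM}]\label{prop:imp}
There are at most $4^k$ important $A\to Y$-separators of size at most $k$, and they can be listed in time $2^{\Oh(k)}\cdot\polyn$.
\end{proposition}

We use this through the following two consequences.

\begin{lemma}[pushing]\label{lem:push}
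Given $A,Y\subseteq V(G)$ with $A\ne\emptyset$, one can compute in time $2^{\Oh(k)}\cdot\polyn$ a set $\Imp_G(A,Y)$ of at most $k4^k$ deletable vertices with the following property.
Let $S$ be a set of at most $k$ deletable vertices that avoids $A$ and meets all $A\to Y$-paths.
Let $X$ be the set of vertices of $S$ with an in-neighbor in $R_{G-S}(A)$.
Then some $X'\subseteq\Imp_G(A,Y)$ with $|X'|\le|X|$ meets all $(A\cup X)\to Y$-paths.
\end{lemma}

\begin{lemma}[few witnesses]\label{lem:witness}
Given $t\in V(G)$ and $Y\subseteq V(G)$, one can compute in time $2^{\Oh(k)}\cdot\polyn$ a set $Y'\subseteq Y$ of size $2^{\Oh(k)}$ with the following property.
For all $S\subseteq V(G)\setminus\{t\}$ with $|S|\le k$, if $t$ reaches $Y$ in $G-S$, then $t$ reaches $Y'$ in $G-S$.
\end{lemma}

\subsection{Digraphs without Long Cycles}

\begin{proposition}[\cite{FLPS}]\label{prop:cycle}
In deterministic time $2^{\Oh(\ell)}\cdot\polyn$ one can find a long cycle in a digraph or conclude that there is none.
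\end{proposition}

\begin{lemma}\label{lem:ratio}
In a digraph without long cycles, every $x\to y$-path $P$ and every $y\to x$-walk $Q$ satisfy $|P|\le\ell|Q|$.
\end{lemma}

\begin{lemma}[layering]\label{lem:layers}
Let $\Gamma$ be a strong digraph without long cycles, and let $a\ne b$ be vertices of $\Gamma$.
In polynomial time one can compute \emph{heights} $h\colon V(\Gamma)\to\{0,\dots,m\}$ and \emph{blocks} $B_0,\dots,B_m\subseteq V(\Gamma)$, with $a\in B_0$ and $b\in B_m$, such that the following hold.
\begin{enumerate}
\item[\textup{(H1)}] Each $B_i$ is strong and has at most $2\ell^2$ vertices, all of height $i-1$ or $i$. Consecutive blocks intersect.
\item[\textup{(H2)}] The heights of the two ends of an arc differ by at most $1$.
\item[\textup{(H3)}] If one end of a path has height less than $i$ and the other has height more than $i$, then the path contains a vertex of $B_i$ of height $i$.
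\item[\textup{(H4)}] For each vertex $v$ of height $i$, some strong set containing $B_i\cup\{v\}$ has all its heights in $[i-2,i+1]$.
\end{enumerate}
\end{lemma}

\begin{lemma}[two-way cuts]\label{lem:twoway}
Given such a layering and $0\le i<j\le m$, one can compute in time $2^{\Oh(\ell+k^2)}\cdot\polyn$ a set $M_{i,j}$ of at most $k$ deletable vertices with the following property.
Suppose that a set $X$ of at most $k$ deletable vertices avoids $B_i\cup B_j$ and meets all $B_i\to B_j$-paths and all $B_j\to B_i$-paths of $\Gamma$.
Then $|M_{i,j}|\le|X|$, and $M_{i,j}$ meets every path of $\Gamma$ with one end of height less than $i$ and the other of height more than $j$.
\end{lemma}

\section{Directed Long Cycle Hitting Set Algorithm}\label{sec:algorithm}

\subsection{Algorithm Outline}
The algorithm branches on the set given by the next theorem.

\begin{theorem}\label{thm:branch}
Let $G$ have a long cycle, and let $T$ be a given set of at most $k+1$ vertices that meets all long cycles.
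In time $2^{\Oh(\ell+k^2)}\cdot\polyn$ one can mark $2^{\Oh(k)}\ell^{\Oh(1)}$ vertices so that, if there is a solution of size at most $k$, then some minimum solution contains a marked vertex.
\end{theorem}

We first delete all arcs that lie on no cycle, and we make $T$ inclusion-wise minimal using Proposition~\ref{prop:cycle}.
Then we mark $T$ and apply Rules~\ref{rule:bad}--\ref{rule:cut} below for every $t\in T$.
The rules use the numbers
\[
N=2\ell^2(k+1)\qquad\text{and}\qquad \mu=2\ell^3 .
\]

For the analysis, fix a minimum solution $S$ with $|S|\le k$, and assume for contradiction that
\begin{equation}\label{eq:star}
\text{no minimum solution contains a marked vertex.}\tag{$*$}
\end{equation}
In particular $S$ avoids the non-empty set $T$.
We analyze the rules for a vertex $t\in T$ whose strong component comes last, among those meeting $T$, in a topological order of the strong components of $G-S$.
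Thus, in $G-S$, every vertex of $T$ that is reachable from $t$ also reaches $t$.
Let $R=R_{G-S}(\{t\})$.

\subsection{Bad Arcs}
An arc of $G$ is \emph{bad} if it lies on no short cycle.
This can be tested by breadth-first search.

\begin{mrule}\label{rule:bad}
Apply Lemma~\ref{lem:witness} to $t$ and the set $Y$ of tails of bad arcs.
For each $x\in Y'$, choose one bad arc $(x,y)$, and mark $y$ and $\Imp_G(\{y\},T)$.
\end{mrule}

\begin{lemma}\label{lem:bad}
No bad arc has its tail in $R$.
\end{lemma}
\begin{proof}
Otherwise one of the chosen arcs $(x,y)$ has $x\in R$, and $y\in R$ because $y$ is marked.
If $y$ reached $T$ in $G-S$, it would reach $t$ by the choice of $t$, and hence $x$.
Then $(x,y)$ would lie on a cycle of $G-S$, which is impossible as these cycles are short.

So $S$ meets all $y\to T$-paths.
Take $X\subseteq S$ and $X'\subseteq\Imp_G(\{y\},T)$ from Lemma~\ref{lem:push}.
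A long cycle through $X$ contains an $X\to T$-path, so it meets $X'$.
Hence $(S\setminus X)\cup X'$ is a minimum solution.
Since $t$ reaches $y$ and every arc lies on a cycle, $y$ reaches $t$ in $G$.
Thus $X'\neq\emptyset$, contradicting~\eqref{eq:star}.
\end{proof}

\subsection{Portals and the Private Cycle}
From now on, a \emph{component} is a strong component of $G-T$; it has no long cycle.
A \emph{portal} is a vertex of a component that is the tail of an arc of $G$ leaving this component.
For each portal $x$ fix one such arc and, unless the arc is bad, a short cycle $O_x$ through it.
The cycle $O_x$ meets $T$, as it leaves the component.
An instruction to mark $O_x$ is skipped if $O_x$ is undefined.
By Lemma~\ref{lem:bad}, $O_x$ is defined for all portals $x\in R$.

\begin{lemma}\label{lem:portals}
There are no portals $x_0,\dots,x_N\in R$ such that all $O_{x_i}$ are marked and, for all $i<j$, the digraph $G-S$ has an $x_i\to x_j$-path of length at least $j-i$.
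\end{lemma}
\begin{proof}
Otherwise some vertex of $T$ lies on $O_{x_i}$ for more than $2\ell^2$ indices $i$.
So it lies on $O_{x_i}$ and $O_{x_j}$ with $j-i\ge2\ell^2$.
These cycles avoid $S$, and their union contains an $x_j\to x_i$-walk of length less than $2\ell$.
Lemma~\ref{lem:ratio}, applied in $G-S$, gives $j-i<2\ell^2$, a contradiction.
\end{proof}

As $T$ is minimal, $G-(T\setminus\{t\})$ has a long cycle $C_t$, which we find by Proposition~\ref{prop:cycle}.
It passes through $t$.
Split the path $C_t-t$ into maximal subpaths $P_0,\dots,P_r$ that each lie in one component.
Let $P_i$ lead from $a_i$ to $b_i$ in the component $\Gamma_i$.
The components $\Gamma_i$ are distinct, because a path of $G-T$ cannot return to a component it has left.
Each $b_i$ is a portal.

\begin{mrule}\label{rule:cycle}
If $|C_t|\le\ell^3$, mark $C_t$.
For all $i\le\min(r,N)$, mark $a_i$ and $O_{b_i}$.
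\end{mrule}

\begin{lemma}\label{lem:component}
For some $i\le\min(r,N)$, we have $a_i\in R$ and $\Gamma_i-S$ has no $a_i\to b_i$-path.
\end{lemma}
\begin{proof}
Suppose that, for every $i\le r$, there is an $a_i\to b_i$-path $P_i'$ in $\Gamma_i-S$.
Replacing each $P_i$ by $P_i'$ turns $C_t$ into a cycle of $G-S$, which is short.
If $Q_i$ is a $b_i\to a_i$-path of $\Gamma_i$, then $|P_i|\le\ell|Q_i|\le\ell^2|P_i'|$ by Lemma~\ref{lem:ratio}.
Hence $|C_t|\le\ell^3$.
So the long cycle $C_t$ is marked and avoids $S$, a contradiction.

Let $i$ be the least index for which $P_i'$ does not exist.
Using $P_0',\dots,P_{i-1}'$, we get a path of $G-S$ from $t$ through $b_0,\dots,b_{i-1}$ in this order.
Lemma~\ref{lem:portals} gives $i\le N$.
So $a_i$ is marked, and the path extends to $a_i$ in $G-S$.
\end{proof}

We write $\Gamma,a,b$ for these $\Gamma_i,a_i,b_i$.
Note that $a\ne b$.

\subsection{Finding a Corridor}

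\begin{mrule}\label{rule:stops}
For each $i\le\min(r,N)$ with $a_i\ne b_i$, apply Lemma~\ref{lem:layers} to $\Gamma_i,a_i,b_i$.
The \emph{stops} are the numbers $0$ and $m$ and the heights of the portals of $\Gamma_i$.
Keep the $N+4k+2$ smallest stops, or all if there are fewer.
For each kept stop $p$, mark all blocks $B_j$ with $|j-p|\le2\mu$.
Also choose one portal $x$ of height $p$, if there is one, and mark $O_x$.
\end{mrule}

A \emph{corridor} is a pair $p<q$ of consecutive kept stops.
No portal of its component has height strictly between $p$ and $q$.

\begin{lemma}\label{lem:corridor}
The component $\Gamma$ has a corridor $p<q$ such that $B_p\subseteq R$ and $\Gamma-S$ has no $B_p\to B_q$-path.
\end{lemma}
\begin{proof}
The blocks of the kept stops are strong and avoid $S$, and $a\in B_0\cap R$.
So if some corridor has no such path, then the first one is as required.

Suppose instead that every corridor has such a path.
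Then $B_p$ reaches $B_q$ in $\Gamma-S$ for all kept stops $p\le q$.
Since $a$ does not reach $b$ in $\Gamma-S$, the stop $m$ is not kept.
So there are $N+4k+1$ kept stops other than $0$, and each has a chosen portal.
Discard those stops $p$ for which some vertex of $S\cap V(\Gamma)$ has height in $[p-2,p+1]$.
At most $4k$ are discarded, so stops $p_0<\dots<p_N$ remain, with chosen portals $x_0,\dots,x_N$.

By (H4), $x_i$ and $B_{p_i}$ lie in the same strong component of $\Gamma-S$.
Hence all $x_i$ lie in $R$, and $\Gamma-S$ has an $x_i\to x_j$-path for all $i<j$.
By (H2), its length is at least $p_j-p_i\ge j-i$.
This contradicts Lemma~\ref{lem:portals}.
\end{proof}

\subsection{Exchanging the Solution in a Corridor}

\begin{mrule}\label{rule:cut}
For each corridor $p<q$ with $q-p>4\mu$, in each component $\Gamma_i$ treated by Rule~\ref{rule:stops}, let
\[
I=B_p\cup\dots\cup B_{p+\mu}\qquad\text{and}\qquad J=B_{q-\mu}\cup\dots\cup B_q .
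\]
Mark $\Imp_{\Gamma_i}(I,J)$ and the set $M_{p+\mu,q-\mu}$ of Lemma~\ref{lem:twoway}.
\end{mrule}

\begin{lemma}\label{lem:exchange}
Some minimum solution contains a vertex marked by Rule~\ref{rule:cut}.
\end{lemma}
\begin{proof}
Take the corridor $p<q$ of $\Gamma$ from Lemma~\ref{lem:corridor}.
We have $q-p>4\mu$, as otherwise the strong set $B_p\cup\dots\cup B_q$ would be marked and would avoid $S$.
The sets $I$ and $J$ are strong and marked.
Hence $I\subseteq R$, and $\Gamma-S$ has no $I\to J$-path.
Let $R_I=R_{G-S}(I)\subseteq R$; this set contains all of $J$ or none of it.
Let $U$ be the set of vertices of $\Gamma$ with height in $[p+\mu,q-\mu]$.

A cycle can leave $\Gamma$ only at a portal, and portals have height at most $p$ or at least $q$.
So (H2) gives:
\begin{equation}\label{eq:inside}
\text{a short cycle of $G$ through a vertex of $\Gamma$ of height in $[p+\ell,q-\ell]$ lies in $\Gamma$.}
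\end{equation}

\begin{claim}\label{cl:cut}
The set $S\cap U$ meets all $I\to J$-paths of $\Gamma$.
If $J\subseteq R_I$, it also meets all $J\to I$-paths of $\Gamma$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:cut}]
It suffices to consider such a path $Q$ with no inner vertex in $I\cup J$.
Heights are at most $p+\mu$ in $I$ and at least $q-\mu-1\ge p+3\mu$ in $J$, so $Q$ has inner vertices.
All of them lie in $U$.
Indeed, between a vertex of height less than $p+\mu$ and the end in $J$, (H3) would give an inner vertex in $B_{p+\mu}$.
Between a vertex of height more than $q-\mu$ and the end in $I$, it would give one in $B_{q-\mu}$.

As the ends of $Q$ avoid $S$, it remains to show that $S$ meets $Q$.
We know this if $Q$ leads from $I$ to $J$.
Suppose that $Q$ leads from $J$ to $I$, avoids $S$, and that $J\subseteq R_I$.
Then $Q$ lies on a closed walk of $G-S$, so each of its arcs lies on a cycle of $G-S$.
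These cycles are short and meet $U$, so they lie in $\Gamma$ by~\eqref{eq:inside}.
Their union contains an $I\to J$-path of $\Gamma-S$, a contradiction.
\end{proof}

We now choose $X\subseteq S\cap U$ and a marked set $X'$ of deletable vertices with $|X'|\le|X|$.
Claim~\ref{cl:cut} provides the hypotheses of the lemmas used.
\begin{itemize}
\item If $J\cap R_I=\emptyset$, apply Lemma~\ref{lem:push} in $\Gamma$ to $S\cap U$.
We get $X$ and $X'\subseteq\Imp_\Gamma(I,J)$ such that $X'$ meets all $(I\cup X)\to J$-paths of $\Gamma$.
\item If $J\subseteq R_I$, let $X=S\cap U$ and $X'=M_{p+\mu,q-\mu}$, and apply Lemma~\ref{lem:twoway}.
\end{itemize}
In both cases $X'$ meets all $B_p\to B_q$-paths of the strong digraph $\Gamma$, so $X'\ne\emptyset$.

Define two \emph{gates}.
The lower gate consists of the vertices of $B_{p+\ell}$ of height $p+\ell$, and lies in $I$.
The upper gate consists of the vertices of $B_{q-\ell}$ of height $q-\ell$, and lies in $J$.
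We have:
\begin{enumerate}
\item[(E1)] Every path of $\Gamma-X'$ from $X$ to a gate ends in $R_I$.
\item[(E2)] No path of $\Gamma-X'$ from one gate to the other starts in $R_I$.
\end{enumerate}
In the first case, a path violating (E1) or (E2) would be an $(I\cup X)\to J$-path.
In the second case, both gates lie in $R_I$, and $X'$ meets all paths of $\Gamma$ between them.

We finish by showing that $(S\setminus X)\cup X'$ is a solution.
Suppose that a long cycle $C$ avoids this set.
Then $C$ meets $S$, but only in $X$, and $C$ has a vertex $z\in T$.
Along $C$, let $v$ be the last vertex of $X$ before $z$, and let $w$ be the first one after $z$; possibly $v=w$.
Starting from $v\in U$, the cycle comes to a portal before it leaves $\Gamma$.
By (H3) it passes a gate on the way, and by (E1) it does so at a vertex of $R_I$.
From there it avoids $S$ until $w$.
Hence all vertices of $C$ from $z$ up to, but excluding, $w$ lie in $R_I$.

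Let $Q$ be the maximal subpath of $C$ that contains $w$ and lies in $\Gamma$.
The arc of $C$ entering $Q$ has its tail in $R_I\setminus V(\Gamma)$.
By Lemma~\ref{lem:bad} it lies on a short cycle.
So by~\eqref{eq:inside}, the first vertex of $Q$ has height outside $[p+\ell,q-\ell]$.
The same holds for the last vertex of $Q$, which is a portal.
By (H3), $Q$ contains a gate vertex $u$ before $w$ and a gate vertex $u'$ after $w$.
Since $u\in R_I$, (E2) shows that $u$ and $u'$ lie in the same gate.

By (H1), $\Gamma$ therefore has a $u'\to u$-path of length less than $2\ell^2$.
But the subpath of $Q$ from $u$ to $u'$ passes through $w\in U$, so by (H2) its length is at least $2(\mu-\ell)\ge2\ell^3$.
This contradicts Lemma~\ref{lem:ratio} in $\Gamma$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Lemma~\ref{lem:exchange} contradicts~\eqref{eq:star}, which proves correctness.
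For each of the at most $k+1$ vertices $t\in T$, Rule~\ref{rule:bad} marks $2^{\Oh(k)}$ vertices.
Rules~\ref{rule:cycle} and~\ref{rule:stops} mark $(k+\ell)^{\Oh(1)}$ vertices and define $(k+\ell)^{\Oh(1)}$ corridors.
Rule~\ref{rule:cut} marks at most $k4^k+k$ vertices per corridor.
The work consists of polynomial-time steps and polynomially many calls to the algorithms of Section~\ref{sec:tools}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for vertex deletion]
Suppose first that we know a set $T$ of at most $k+1$ vertices meeting all long cycles.
If $G$ has no long cycle, we are done.
Otherwise we apply Theorem~\ref{thm:branch}.
For each marked deletable vertex $v$, we put $v$ into the solution and recurse on $G-v$ and $T\setminus\{v\}$, to depth at most $k$.
If the minimum solution size is at most $k$, then it drops by one in some branch, so the search finds a solution.
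The search tree has $(2^{\Oh(k)}\ell^{\Oh(1)})^k\le2^{\Oh(\ell+k^2)}$ nodes, and each takes time $2^{\Oh(\ell+k^2)}\cdot\polyn$.

To obtain $T$, let $V(G)=\{v_1,\dots,v_n\}$ and solve the digraphs $G_i=G[\{v_1,\dots,v_i\}]$ in turn, starting with the empty solution of $G_0$.
A solution of $G_{i-1}$ of size at most $k$, together with $v_i$, serves as $T$ for $G_i$.
If some $G_i$ has no solution of size at most $k$, then neither has $G$.
\end{proof}

\section{Technical Tools Proofs}\label{sec:proofs}

\subsection{Important Separators and Consequences}

\begin{proof}[Proof of Lemma~\ref{lem:push}]
Add to $G$ a new vertex $z$ with an arc from each vertex of $Y$.
Let $\Imp_G(A,Y)$ be the union of the important $A\to z$-separators of size at most $k$, which we list by Proposition~\ref{prop:imp}.

The set $X$ is an $A\to z$-separator, and $R_{G-X}(A)=R_{G-S}(A)$.
Among the $A\to z$-separators $X'$ with $|X'|\le|X|$ and $R_{G-X'}(A)\supseteq R_{G-X}(A)$, choose one with $R_{G-X'}(A)$ largest, and then with $|X'|$ smallest.
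This $X'$ is important.
Each vertex of $A\cup X$ lies in $X'$ or in $R_{G-X'}(A)$, and $R_{G-X'}(A)$ avoids $Y$.
So $X'$ meets all $(A\cup X)\to Y$-paths.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
If $t\in Y$, let $Y'=\{t\}$.
Otherwise we use Lemma~\ref{lem:push} with $k+1$ in place of $k$ and with all vertices deletable.
Start with $Y'=Y$.
While some $x\in Y'$ lies outside $\Imp_G(\{t\},Y')$, remove one such $x$ from $Y'$ and recompute.
In the end $|Y'|\le(k+1)4^{k+1}$.

A removal can destroy the required property only if, for some $S$ with $|S|\le k$, the vertex $x$ is the only vertex of $Y'$ reachable from $t$ in $G-S$.
Then $S\cup\{x\}$ meets all $t\to Y'$-paths, and $x$ has an in-neighbor reachable from $t$ in $G-(S\cup\{x\})$.
So Lemma~\ref{lem:push} applies to $S\cup\{x\}$, with $x\in X$.
The resulting set $X'$ meets the $X\to Y'$-path that consists of $x$ alone.
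Hence $x\in\Imp_G(\{t\},Y')$, contrary to the choice of $x$.
\end{proof}

\subsection{Digraphs without Long Cycles}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
Decompose the closed walk formed by $P$ and $Q$ into cycles, counting arcs with multiplicity.
As $P$ is a path, each cycle uses an arc of $Q$.
So there are at most $|Q|$ cycles, and $|P|+|Q|\le\ell|Q|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layers}]
Choose a cycle through each arc of an $a\to b$-path.
A shortest path from the first to the last of these cycles in their intersection graph gives cycles $F_0,\dots,F_s$ with $a\in F_0$ and $b\in F_s$, where $F_i$ meets $F_j$ exactly if $|i-j|\le1$.
Their union $H$ is a strong subgraph of $\Gamma$.
For $v\in V(H)$, let $g(v)$ be the least $j$ with $v\in F_j$.
On $F_j$, the function $g$ takes only the values $j-1$ and $j$.
So it changes by at most $1$ along each arc of $H$.

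Call a walk of $\Gamma$ a \emph{jump} if it has no inner vertex in $H$.
If there is a jump from $u$ to $v$ with $u,v\in V(H)$, then $|g(u)-g(v)|<\ell$.
Indeed, for $u\ne v$, a $u\to v$-path within the jump and a $v\to u$-path of $H$ form a cycle, and this cycle is short.

For each vertex $v$, fix a jump from some $v^-\in V(H)$ to $v$ and a jump from $v$ to some $v^+\in V(H)$.
Take both of length $0$ if $v\in V(H)$.
Extend $g$ to $\Gamma$ by $g(v)=g(v^-)$.
Any jump from $u$ to $v$ extends to a jump from $u^-$ to $v^+$, and there is also a jump from $v^-$ to $v^+$.
Therefore
\[
|g(u)-g(v)|\le|g(u^-)-g(v^+)|+|g(v^+)-g(v^-)|<2\ell .
\]
Let $h(v)=\lfloor g(v)/(2\ell)\rfloor$ and $m=\lfloor s/(2\ell)\rfloor$.
Let $B_i$ consist of the vertices of the cycles $F_j$ with $\lfloor j/(2\ell)\rfloor=i$.
Then (H1) holds, and $B_i$ contains every vertex of $H$ of height $i$.
Moreover, the heights of the two ends of a jump differ by at most $1$.

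This gives (H2), since every arc is a jump.
For (H3), cut the path into jumps at its inner vertices in $H$; one of the cut points must have height $i$.
For (H4), take the two jumps fixed for $v$, together with those of $B_{i-1},B_i,B_{i+1}$ that exist.
Each vertex of these jumps is joined to $v$ by a jump, so its height is in $[i-1,i+1]$.
In particular $v^-$ and $v^+$ lie in the blocks taken.
Hence the resulting vertex set is strong, and its heights lie in $[i-2,i+1]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twoway}]
Call $(c,d)$ a \emph{window} if $i\le c<d\le j$ and $d-c\le2k+1$.
The set $B_c\cup\dots\cup B_d$ is then strong and has at most $4(k+1)\ell^2$ vertices.
By Lemma~\ref{lem:ratio}, every path of $\Gamma$ between $B_c$ and $B_d$, in either direction, has length at most $4(k+1)\ell^3$.

For each pair of windows $(c,d)$ and $(c',d')$, possibly equal, we look for a smallest set of at most $k$ deletable vertices that meets all $B_c\to B_d$-paths and all $B_{d'}\to B_{c'}$-paths.
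To do so, we find such a path that is not yet met and branch on its deletable vertices, to depth at most $k$.
This takes time $(4(k+1)\ell^3+1)^k\cdot\polyn\le2^{\Oh(\ell+k^2)}\cdot\polyn$.
Let $M_{i,j}$ be the smallest set found over all pairs, or $\emptyset$ if none is found.

Let $X$ be as in the statement.
By (H1) it meets at most $2k$ blocks.
List in order the indices in $[i,j]$ whose blocks avoid $X$.
The list starts with $i$ and ends with $j$, and any two neighbors in it form a window.
The listed blocks are strong, and $B_i$ does not reach $B_j$ in $\Gamma-X$.
So for one of these windows $(c,d)$, the set $X$ meets all $B_c\to B_d$-paths.
Likewise, for one of them $(c',d')$, it meets all $B_{d'}\to B_{c'}$-paths.
Hence a set is found, and $|M_{i,j}|\le|X|$.

Finally, by two applications of (H3), a path from height less than $i$ to height more than $j$ contains a $B_c\to B_d$-path for every window $(c,d)$.
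A path in the opposite direction contains a $B_d\to B_c$-path for every window.
So $M_{i,j}$ meets all these paths.
\end{proof}

\section{Reduction for Arc Deletion}\label{sec:arcs}

\begin{proof}[Proof of Theorem~\ref{thm:main} for arc deletion]
Subdivide every arc once, make only the new vertices deletable, and replace $\ell$ by $2\ell$.
The cycles of the two digraphs correspond bijectively, with all lengths doubled.
Deleting an arc corresponds to deleting its subdivision vertex.
So the algorithm of Section~\ref{sec:algorithm} applies.
\end{proof}

We avoid the reduction through the line digraph used in~\cite{GMM}, because the cycles of a line digraph correspond to closed trails, which may repeat vertices.

\section{Discussion}\label{sec:discussion}
We have shown that one marking procedure and two exchange arguments suffice to solve \DLCHS{} in time $2^{\Oh(\ell+k^2)}\cdot\polyn$.

Rule~\ref{rule:bad} can replace shadow covering in \textsc{Directed Subset Feedback Vertex Set}~\cite{CCHM} as well.
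There the cycles to be hit are those through a given set of arcs, and we call these arcs bad.
The proof of Lemma~\ref{lem:bad} carries over and shows that $S$ meets all $t\to Y$-paths.
Mark also $\Imp_G(\{t\},Y)$, and take $X$ and $X'$ from Lemma~\ref{lem:push}.
Every cycle to be hit meets $Y$, and one of them contains $t$ as $T$ is minimal.
So $(S\setminus X)\cup X'$ is a minimum solution and $X'\ne\emptyset$.
This gives run time $2^{\Oh(k^2)}\cdot\polyn$; the best earlier bound we know is $k^{\Oh(k^2)}\cdot\polyn$~\cite{Chu}.

G\"oke, Marx and Mnich ask whether long cycles can be hit in time $2^{\Oh(\ell+k\log k)}\cdot\polyn$.
Theorem~\ref{thm:main} attains this dependence on $\ell$.
Whether $k^2$ can be lowered to $k\log k$ remains open.

\end{document}
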